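\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\p}{\mathfrak{p}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\title[Random walks generated by several rotations]{Analytic random walks generated by several rotations of the circle are uniquely ergodic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The ergodic theory of random walks in quasi periodic environment has been developed for walks on $\Z$ and on strips. Here we treat walks with bounded jumps on $\Z^d$, for any $d$, in an analytic quasi periodic environment whose phase lies on the circle. We assume no reversibility, no condition on the drift and no smallness. We prove that the environment viewed by the particle process is uniquely ergodic whenever one of the rotations is irrational. If two of the rotations are rationally independent and the frequency vector is not exponentially Liouville, then the stationary measure has an analytic density and the quenched invariance principle holds for every phase. The arithmetic condition is sharp for absolute continuity.
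\end{abstract}

\maketitle

\section{Introduction}

\subsection{The environment viewed by the particle process}
Let $\T=\R/\Z$ and $\alpha=(\alpha_1,\dots,\alpha_k)\in\T^k$, and let $\p_1,\dots,\p_k$ be strictly positive continuous functions on $\T$ with sum $1$. We study the Markov chain $(X_n)$ on $\T$ with kernel
\begin{equation}\label{E:chain}
p(x,\cdot)=\sum_{i=1}^k\p_i(x)\delta_{x+\alpha_i}.
\end{equation}
It acts on functions by $U\varphi(x)=\sum_i\p_i(x)\varphi(x+\alpha_i)$, and on measures by the adjoint $P$ of $U$. A probability measure fixed by $P$ is \emph{stationary}; at least one exists by compactness. The chain is \emph{uniquely ergodic} if there is only one such measure $\mu$, and \emph{stable} if in addition $P^n\nu\to\mu$ weakly for every probability measure $\nu$.

The chain \eqref{E:chain} governs a walk on a lattice. Take $\omega\in\T^d$ and distinct steps $\ell_1,\dots,\ell_k\in\Z^d$, and put $\alpha_i=\ell_i\cdot\omega$. For a phase $x\in\T$ let $\xi_0=0$ and
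\begin{equation}\label{E:walk}
\Prob_x(\xi_{n+1}=z+\ell_i\mid\xi_n=z)=\p_i(x+z\cdot\omega),\qquad z\in\Z^d.
\end{equation}
Then $X_n=x+\xi_n\cdot\omega$ is the environment viewed by the particle process (EVP process) of $(\xi_n)$, and its kernel is \eqref{E:chain}. The basic example is the nearest neighbour walk, with $k=2d$.

Write $\|\cdot\|$ for the distance to the nearest integer vector in the maximum norm. The \emph{rank} of $\alpha$ is $\dim_{\mathbb Q}\operatorname{span}(1,\alpha_1,\dots,\alpha_k)-1$. For $\alpha$ of positive rank put
$$
\beta(\alpha)=\limsup_{q\to\infty}\frac1q\log\frac1{\|q\alpha\|}.
$$
The condition $\beta(\alpha)=0$ is very weak. It holds, for instance, as soon as one coordinate of $\alpha$ is Diophantine.

\subsection{Known results}
The chain with two steps $\pm\omega$ on a torus was studied by Sinai \cite{Sinai}. For Diophantine $\omega$ and smooth probabilities he proved that it is stable and that its stationary measure is absolutely continuous. Conze and Guivarc'h \cite{CG} obtained uniqueness on the circle for every irrational $\omega$; see \cite{Cz23,CD} for stability and rates of mixing. For Liouville $\omega$ the stationary measure may be singular and the walk may obey no limit theorem, as shown by Dolgopyat, Fayad and Saprykina \cite{DFS}. Czudek \cite{Cz24} proved that on tori of dimension at least two uniqueness can fail even for analytic probabilities.

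The Diophantine theory was extended to bounded jumps on $\Z$ by Br\'emont \cite{Bremont} and to strips by Dolgopyat and Goldsheid \cite{DG19,DG21}. In all these works the walk is essentially one-dimensional, and the stationary measure is found from a potential or from a product of matrices of fixed size.

Neither tool exists once the rank is at least two. On $\Z^d$, $d\ge2$, invariant densities for the EVP process are known under structural assumptions: for reversible and doubly stochastic environments \cite{Kozlov}, for balanced ones \cite{Lawler}, and for certain independent ones (see e.g. \cite{BS}). We know of no earlier result giving uniqueness, absolute continuity or the central limit theorem for general analytic probabilities in rank at least two, even for algebraic $\alpha$.

\subsection{The main result}
We show that, for analytic environments with phase on the circle, uniqueness and Sinai's regular behaviour persist on lattices of every dimension.

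\begin{theorem}\label{T:1}
Let $\p_1,\dots,\p_k$ be real analytic and strictly positive, and let at least one $\alpha_i$ be irrational.
\begin{enumerate}
\item The chain \eqref{E:chain} has exactly one stationary measure $\mu$. If some nonempty sum of the $\alpha_i$, with repetitions allowed, vanishes in $\T$, then the chain is stable.
\item Suppose that $\alpha$ has rank at least two and $\beta(\alpha)=0$. Then $\mu$ has a strictly positive analytic density. Moreover, for every analytic $\varphi$ the equation $u-Uu=\varphi-\mu(\varphi)$ has an analytic solution.
\item For the walk \eqref{E:walk} and every $x\in\T$ we have $\xi_n/n\to v=\sum_i\mu(\p_i)\ell_i$, $\Prob_x$-almost surely. Under the assumptions of (2), for every $x$ the process $n^{-1/2}(\xi_{\lfloor nt\rfloor}-ntv)$, $t\ge0$, converges in law under $\Prob_x$ to a Brownian motion. Its covariance does not depend on $x$, and is nondegenerate unless the steps $\ell_i$ lie in an affine hyperplane.
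\item If $\alpha=(\omega_1,-\omega_1,\dots,\omega_d,-\omega_d)$ and $\beta(\alpha)>0$, then there are strictly positive analytic probabilities for which $\mu$ is singular.
\end{enumerate}
\end{theorem}

Thus, for nearest neighbour walks of rank at least two, all analytic environments have an invariant density if and only if $\beta(\alpha)=0$. By \cite{Cz24}, the circle cannot be replaced in (1) by a torus of higher dimension. We do not treat (2) in rank one, which is the setting of \cite{Sinai,Bremont,DG19}. Analyticity is essential to our proof, and we leave the $C^\infty$ case open.

The main difficulty is that the environment may a priori contain deep traps, so that an approximate solution is useful only if its error is exponentially small. We show that the character $e_m(x)=\exp(2\pi\mathrm imx)$ is exponentially close to the range of $I-U$. The distance is a ratio of two Gram determinants, and after a rational approximation these are controlled by sums over spanning forests. Moving the phase by $y$ in the imaginary direction multiplies the modulus of the weight of a forest with $N$ edges by at most $e^{Cy^2N}$, while it gains a factor $e^{-cyN}$ in the numerator. A matching lower bound for the denominator comes from positivity and an induction on $m$.

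Several ingredients are borrowed. Exponential weights go back to Combes and Thomas \cite{CT}, and the competition between a linear gain and a quadratic loss in a complex shift to McBryan and Spencer \cite{MS}. Bounding determinants of the dual operator and complexifying the phase are familiar from quasi periodic Schr\"odinger operators \cite{BJ,Avila}. The constant $F$ below is a directed version of the tree entropy of Lyons \cite{Lyons}. In rank one we follow the strategy of comparing stationary measures at close return times \cite{CG,Cz23}.

\section{Spanning forests and periodic chains}

Throughout, $\kappa=\min_{i,x}\p_i(x)$, $L=I-U$ and $e(x)=\exp(2\pi\mathrm ix)$. The letters $C,c$ denote positive constants which depend only on $\alpha$ and the $\p_i$, and may change from line to line.

Let $V$ be a finite set. Suppose that each $v\in V$ has $k$ outgoing edges, with endpoints $v_1,\dots,v_k\in V$ and complex weights $w_1(v),\dots,w_k(v)$. Put
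$$
Mu(v)=\sum_iw_i(v)\big(u(v)-u(v_i)\big).
$$
A \emph{forest rooted at} $R\subseteq V$ is a choice of one outgoing edge at every $v\notin R$ which creates no cycle or loop. Its weight is the product of the weights of its edges, and $Z_R(w)$ is the total weight of all such forests. We use the following form of the matrix-tree theorem.

\begin{lemma}\label{L:forest}
(a) We have $\det(\eta+M)=\sum_R\eta^{|R|}Z_R(w)$. If $|R|=|R'|$, the minor of $M$ obtained by deleting the rows $R$ and the columns $R'$ has modulus at most $Z_R(|w|)$.

(b) Let the weights be transition probabilities. If the chain is irreducible, then $v\mapsto Z_{\{v\}}$ is a positive invariant measure. If $R$ is accessible from every vertex, then the Green function $G(v',v)$ of the chain killed on $R$ is $Z_R^{-1}$ times the total weight of the forests rooted at $R\cup\{v\}$ in which $v'$ leads to $v$. In particular, replacing the weights by other transition probabilities, each within a factor $e^{\varepsilon}$ of the old one, changes $G(v',v)$ by at most a factor $e^{2\varepsilon|V|}$.
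\end{lemma}

\begin{proof}
Expand the minor by multilinearity in the rows. Each choice of edges contributes its weight times a minor of an incidence matrix, which is $0$ or $\pm1$. This minor vanishes if there is a cycle, since the rows of the cycle add up to zero. If there is no cycle and $R=R'$, the matrix is triangular in a suitable order and the minor is $1$. This proves (a). Part (b) is classical, see \cite{Chaiken} and \cite[Chapter 6, \S3]{FW}.
\end{proof}

Let $q\ge1$ and $a\in\Z^k$ satisfy $\gcd(q,a_1,\dots,a_k)=1$. The \emph{periodic chain} is \eqref{E:chain} with $\alpha$ replaced by $a/q$. It is irreducible on each coset $x+q^{-1}\Z/\Z$. Let $M(x)$ be the corresponding $q\times q$ matrix $M$, let $\pi_x$ be the stationary probability on this coset, and let $Z_q(x)$ be the total weight of the trees rooted at $x$. Then $\pi_x$ is proportional to the restriction of $Z_q$ to the coset, and
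\begin{equation}\label{E:Z}
Z_q\ge\kappa^q,\qquad |(\log Z_q)'|\le Cq,\qquad Z_q(x+a_i/q)\ge\kappa Z_q(x).
\end{equation}

\begin{lemma}\label{L:unique}
Each of the following conditions implies that \eqref{E:chain} is uniquely ergodic.

(a) Every stationary measure is absolutely continuous.

(b) There is a sequence of periodic chains, with $q\to\infty$, such that $\mu(\varphi)\ge c\min_x\pi_x(\varphi)-o(1)$ for every stationary $\mu$ and every continuous $\varphi\ge0$.
\end{lemma}

\begin{proof}
If a signed measure $\nu$ is fixed by $P$, then $P\nu^\pm\ge\nu^\pm$, and comparing masses gives $P\nu^\pm=\nu^\pm$. It is therefore enough to exclude two mutually singular stationary measures. In case (a), a stationary density satisfies $\rho(x+\alpha_i)\ge\kappa\rho(x)$. It is thus positive almost everywhere, by ergodicity of an irrational rotation. In case (b), \eqref{E:Z} gives $\min_x\pi_x(\varphi)\ge c\pi_0(\varphi)-o(1)$. Hence all stationary measures dominate a positive multiple of one fixed limit point of the measures $\pi_0$.
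\end{proof}

\section{Rational approximations}\label{S:rational}

Let $q_1=1$, and let $q_{j+1}$ be the least positive integer $q$ with $\|q\alpha\|<\|q_j\alpha\|$. Put
$$
\delta_j=\|q_j\alpha\|,\qquad t_j=\log(1/\delta_j),\qquad\Delta_j=1/\delta_{j-1}.
$$
Lift $\alpha$ to $\R^k$ and let $a^{(j)}\in\Z^k$ be nearest to $q_j\alpha$. The vector $z_j=(q_j,a^{(j)})$ is primitive, so it defines a periodic chain. The points $n\alpha$, $0\le n<q_j$, are $\delta_{j-1}$-separated. Also $z_{j-1}$ and $z_j$ are not proportional, so $1\le q_j\delta_{j-1}+q_{j-1}\delta_j$. These two facts give
\begin{equation}\label{E:Delta}
q_j^{1/k}\le\Delta_j\le2q_j.
\end{equation}
We usually drop the index $j$.

\emph{In the rest of this section and in Section \ref{S:aux}, $\alpha$ has rank at least two and $\beta(\alpha)=0$.} The proof of the first lemma uses a determinant argument of Jarn\'ik \cite{Jarnik}.

\begin{lemma}\label{L:scales}
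Along a subsequence of $(q_j)$ we have $\dfrac\Delta q\log\Big(2+\dfrac\Delta t\Big)\to0$.
\end{lemma}

\begin{proof}
Otherwise $q_j/\Delta_j\le C\log(2+\Delta_j/t_j)$ for all large $j$. By \eqref{E:Delta} this implies
$$
q_{j+1}\delta_j=q_{j+1}/\Delta_{j+1}\le C\log q_{j+1}\le Ct_j.
$$
The vectors $z_{j-1},z_j,z_{j+1}$ are linearly independent for infinitely many $j$. Indeed, if not, all but finitely many $z_j$ lie in one rational plane. This plane then contains $(1,\alpha)$, and the rank is at most one.

For such $j$ the matrix with these three rows has a nonzero $3\times3$ minor containing the first column. Subtracting $\alpha_i$ times the first column from the column of the $a_i$, we get $1\le6q_{j+1}\delta_j\delta_{j-1}$. Thus $\Delta_j\le Ct_j$. The initial inequality now gives $q_j\le Ct_j$, contrary to $\beta(\alpha)=0$.
\end{proof}

We call the members of this subsequence \emph{admissible}. Along them $\Delta=o(q)$, $t=o(q)$ and $\log q=o(\Delta)$.

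\begin{lemma}\label{L:net}
Let $q=q_j$, $j\ge2$, and consider paths in $\Z/q\Z$ with steps $a_1,\dots,a_k$.

(a) Every residue leads to every other in at most $C\Delta$ steps.

(b) For every integer $1\le D\le\Delta$ there is $Y\subseteq\Z/q\Z$ with $|Y|\le C(q/D^2+\Delta/D)$ such that every residue leads to $Y$ in at most $4kD$ steps. Moreover, the directed graph on $Y$ in which $y\to y'$ when $y$ leads to $y'$ in at most $4kD$ steps is strongly connected.
\end{lemma}

\begin{proof}
The lattice $\Gamma=\{n\in\Z^k:n\cdot a\equiv0\bmod q\}$ has index $q$, and its dual is $\Gamma^*=\Z^k+\Z a/q$. Let $1\le\lambda_1\le\dots\le\lambda_k$ be the successive minima of $\Gamma$. We use three standard facts \cite{Cassels,BHW}, with constants depending only on $k$:
$$
\lambda_1\cdots\lambda_k\ge cq,\qquad\lambda_k\,\lambda_1(\Gamma^*)\le C,\qquad|\Gamma\cap[-D,D]^k|\le C\prod_i\max(1,D/\lambda_i).
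$$
For $1\le h\le q/2$ we have $\|ha/q\|\ge\|h\alpha\|-\delta_j/2\ge\delta_{j-1}/2$. Hence $\lambda_1(\Gamma^*)\ge1/(2\Delta)$ and $\lambda_k\le C\Delta$. So every coset of $\Gamma$ meets $[0,C\Delta]^k$, which is (a).

The set $B=\{n\cdot a\bmod q:0\le n_i<D\}$ has at least $c\prod_i\min(D,\lambda_i)$ elements. This is at least $cD^2$ if $D\le\lambda_{k-1}$, and at least $c(q/\lambda_k)\min(D,\lambda_k)\ge cqD/\Delta$ otherwise. Let $Y$ be a maximal set for which the translates $y+B$, $y\in Y$, are disjoint. Then $|Y|\le q/|B|$, as required. By maximality every residue can be written as $z=y(z)+n\cdot a$ with $y(z)\in Y$ and $|n_i|<D$, where $y(z)=z$ for $z\in Y$. Put $g_0=2D\sum_ia_i$. For $g\in\{g_0,g_0+a_1,\dots,g_0+a_k\}$, both $z$ and $y(z)$ lead to $y(z+g)$ in at most $4kD$ steps. These elements $g$ generate $\Z/q\Z$, which proves (b).
\end{proof}

After $n$ steps, a path on $\T$ with steps $\alpha_i$ differs from the corresponding path with steps $a_i/q$ by at most $n\delta/q$, and $\Delta\delta<1$. So there is a constant $C_1\ge1$ such that paths with steps $\alpha_i$ have the following properties.
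\begin{itemize}
\item[(P1)] For all $x,z\in\T$, some path of at most $C_1\Delta$ steps from $x$ ends within $C_1/q$ of $z$.
\item[(P2)] For all $x\in\T$, some path of at most $4kD$ steps from $x$ ends within $C_1/q$ of $q^{-1}Y$.
\end{itemize}
We fix $\vartheta=1/(200C_1)$.

\begin{lemma}\label{L:divisors}
Let $Q$ be the largest $q_j$ not exceeding $N$. For $H_1\ge12$,
$$
\int_{H_1}^\infty\#\{1\le n\le N:\|n\alpha\|\le e^{-H/4}\}\,dH\le CN\Big(e^{-H_1/4}+\frac1Q\log\frac1{\|Q\alpha\|}\Big).
$$
\end{lemma}

\begin{proof}
Put $r=e^{-H/4}<1/18$. The set is empty if $r<\|Q\alpha\|$. For $r\ge\|Q\alpha\|$ we show that it has at most $(2N/Q)(1+18rQ)$ elements, and the lemma follows by integration.

Split $[1,N]$ into at most $2N/Q$ blocks of length at most $Q$. If $n\le n'$ lie in the set and in the same block, then $\|(n'-n)a/Q\|\le3r$, where $a$ corresponds to $Q$. It remains to count the elements of norm at most $3r$ in the group generated by $a/Q$, which has order $Q$. If there is a nonzero one, some multiple $g$ of it has norm in $(6r,9r]$. The balls of radius $3r$ around $lg$, $0\le l\le1/(18r)$, are then disjoint and contain equally many group elements. So each contains at most $18rQ$ of them.
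\end{proof}

\begin{lemma}\label{L:entropy}
For $\eta>0$ the limit $F(\eta)=\lim_jq_j^{-1}\log\det(\eta+M(x))$ exists, uniformly in $x$, and does not depend on $x$. The limit $F=\lim_{\eta\downarrow0}F(\eta)$ exists and is finite. Along admissible $q$,
$$
\min_x\log Z_q(x)\ge(F-o(1))q.
$$
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{E:series}
\log\det(\eta+M(x))=q\log(1+\eta)-\sum_{n\ge1}\frac{\tr\,(I-M(x))^n}{n(1+\eta)^n}.
\end{equation}
For fixed $n$ and large $j$, a sum of $n$ steps $a_i/q$ vanishes in $\T$ exactly when the corresponding sum of the $\alpha_i$ does. So $q^{-1}\tr\,(I-M(x))^n\in[0,1]$ is a Riemann sum of the $n$-step return probability of \eqref{E:chain}. This gives the first claim. By Lemma \ref{L:forest}(a) and \eqref{E:Z}, $F(\eta)$ is nondecreasing and at least $\log\kappa$, which gives the second.

Fix $D$ and identify the coset of $x$ with $\Z/q\Z$. Take $Y$ from Lemma \ref{L:net}, translated so that it contains $x$. Choose a spanning tree directed towards $x$ in the graph on $Y$, and realize its edges by paths of at most $4kD$ steps. Given a set $R$, add a path of at most $4kD$ steps from each point of $R$ to $Y$. We obtain a set $S\supseteq R$, with $|S|\le5kD(|Y|+|R|)$, each point of which leads to $x$ inside $S$.

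Forgetting the edges leaving $S\setminus R$ shows that $Z_R\le Z_S$, because the weights at each vertex add up to $1$. Adding a fixed tree on $S$ shows that $\kappa^{|S|}Z_S\le Z_q(x)$. Summing over $R$ we get
$$
\det(\eta+M(x))\le Z_q(x)\,\kappa^{-5kD|Y|}\big(1+\eta\kappa^{-5kD}\big)^q.
$$
Here $D|Y|\le C(q/D+\Delta)$. Let $q\to\infty$, then $\eta\to0$, and then $D\to\infty$.
\end{proof}

\section{Auxiliary lemmas}\label{S:aux}

For a finite interval $J\subset\Z$ let $E_J\subset L^2(\T)$ be the span of the $e_n$, $n\in J$, and let $E_N=E_{[1,N]}$. If $A$ is an operator on $L^2(\T)$, then $\vol(A|E_J)$ denotes the product of the singular values of $A:E_J\to L^2(\T)$. Equivalently, it is the square root of the Gram determinant of the vectors $Ae_n$, $n\in J$. It is submultiplicative when $J$ is split into two parts.

Fix $\gamma>0$ with $|\hat\p_i(n)|\le Ce^{-\gamma|n|}$. The matrix of $L$ in the Fourier basis is
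$$
L(l,n)=\mathbf 1_{l=n}-\sum_ie(n\alpha_i)\hat\p_i(l-n).
$$
Consequently, for $u\in E_N$ and $0\le b\le\gamma/2$,
\begin{equation}\label{E:tail}
\sum_{|l|>2N}e^{b|l|}|\widehat{Lu}(l)|\le Ce^{(2b-\gamma)N}\|u\|_2.
\end{equation}

For real $y$ with $|y|\le\gamma/2$ put $\p_i^y(x)=\p_i(x-\mathrm iy/2\pi)=\sum_ne^{yn}\hat\p_i(n)e_n(x)$. In the Taylor expansion in $y$, the constant term is positive and the linear term is purely imaginary. Hence there is $C_0$ such that
\begin{equation}\label{E:quadratic}
|\p_i^y(x)|\le e^{C_0y^2}\p_i(x)\quad\text{for }x\in\T.
\end{equation}
By analytic continuation we still have $\sum_i\p_i^y=1$. For $m\in\Z$ define an operator $L^{m,y}$ by
$$
L^{m,y}(l,n)=e^{y|l-m|}L(l,n)e^{-y|n-m|}.
$$

\begin{lemma}\label{L:upper}
For every $\varepsilon>0$ there are $s_\varepsilon,C_\varepsilon>0$ such that, for all intervals $J$, all $m\in\Z$, $0\le y\le\gamma/2$ and $0\le s\le s_\varepsilon$,
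$$
\log\vol(s+L^{m,y}|E_J)\le(F+C_0y^2+3\varepsilon)|J|+C_\varepsilon.
$$
\end{lemma}

\begin{proof}
Choose $\eta>0$ with $F(\eta)<F+\varepsilon$, and put $\tau=\varepsilon\eta$. Let $Q=q_j$ be large and $a=a^{(j)}$. Let $M_y$ be the matrix $M$ on $\Z/Q\Z$ with edges $v\to v+a_i$ and weights $\p_i^y(v/Q)$. By Lemma \ref{L:forest}(a) and \eqref{E:quadratic}, every minor of $M_{\pm y}$ of order $Q-r$ has modulus at most $e^{C_0y^2Q}\eta^{-r}\det(\eta+M_0)$. The Cauchy--Binet formula gives
\begin{align}
\det(\tau^2+M_{\pm y}^*M_{\pm y})^{1/2}&\le e^{C_0y^2Q}\det(\eta+M_0)\Big(\sum_r\binom Qr^2\varepsilon^{2r}\Big)^{1/2}\notag\\
&\le\exp\big((F+C_0y^2+2\varepsilon)Q\big).\label{E:block}
\end{align}

Cut $J$ into blocks of $Q$ consecutive integers, each lying on one side of $m$, with at most $2Q$ integers left over. The points $n\alpha$, $0\le n<Q$, become dense in the closure of $\Z\alpha$ as $Q\to\infty$. So for a block starting at $n_0$ we can choose $0\le n_1<Q$ with $\|(n_0-n_1)\alpha\|=o(1)$, uniformly in $n_0$. Identify each $n$ in this block with the character of $\Z/Q\Z$ of frequency $\tilde n=n-n_0+n_1$. Then $e(n\alpha_i)-e(\tilde na_i/Q)=o(1)$.

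Let $\mathbf M:E_J\to E_J$ be block diagonal. Under these identifications it equals $M_y$ on the blocks to the right of $m$ and $M_{-y}$ on those to the left, and it is zero on the remaining indices. Within a block its entries are
$$
\mathbf M(l,n)=\mathbf 1_{l=n}-\sum_ie(\tilde na_i/Q)\sum_{h\equiv l-n\bmod Q}e^{\pm yh}\hat\p_i(h).
$$
If $n$ is at distance more than $\sqrt Q$ from the ends of its block, the $n$-th columns of $\mathbf M$ and $L^{m,y}$ therefore differ by $o(1)$ in $\ell^2$. All columns of both matrices are uniformly bounded. We may thus fix $Q$ large and $s_\varepsilon$ small so that the Hilbert--Schmidt norm on $E_J$ satisfies
$$
\|s+L^{m,y}-\mathbf M\|_{HS}^2\le(\varepsilon\tau)^2|J|+CQ.
$$

By Mirsky's inequality \cite{Mirsky}, the $\ell^2$ distance between the ordered singular values of two operators is at most their Hilbert--Schmidt distance. In our case their $\ell^1$ distance is therefore at most $2\varepsilon\tau|J|+C_\varepsilon$. The function $\frac12\log(\tau^2+\sigma^2)$ dominates $\log\sigma$ and has Lipschitz constant $1/(2\tau)$. Sum it over the singular values and apply \eqref{E:block} to each block.
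\end{proof}

We turn to lower bounds, starting with a slightly regularized operator.

\begin{lemma}\label{L:lower}
For admissible $q$ put $s=\delta^{1/(4k+5)}$. As $q\to\infty$, uniformly in $N\ge\vartheta q$,
$$
\log\vol(s+L|E_N)\ge(F-o(1))N.
$$
\end{lemma}

\begin{proof}
For $\theta,\alpha'\in\T^k$ let $U_{\theta,\alpha'}u=\sum_ie(\theta_i)\p_i\,u(\cdot+\alpha_i')$, and put
$$
A_{\theta,\alpha'}=(1+s-U_{\theta,\alpha'})^*(1+s-U_{\theta,\alpha'}),\qquad h(\theta,\alpha')=\langle(\log A_{\theta,\alpha'})e_0,e_0\rangle.
$$
The operator $U_{\theta,\alpha'}^n$ is a sum of at most $(n+1)^k$ translations, each multiplied by a function of modulus at most $1$. By the Neumann series, $\lambda\le A_{\theta,\alpha'}\le C$ with $\lambda=cs^{2k+2}$. Conjugating by multiplication by $e_n$ gives $\langle(\log A_{\theta,\alpha'})e_n,e_n\rangle=h(\theta+n\alpha',\alpha')$.

We claim that $h$ is Lipschitz with constant $C\lambda^{-2}$. Let $A,A'$ correspond to parameters at distance $\zeta$. Then $\|(A-A')v\|_2\le C\zeta\|v\|_{H^1}$, and
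$$
\log A-\log A'=\int_0^\infty(\tau+A')^{-1}(A-A')(\tau+A)^{-1}d\tau.
$$
The commutator of $A$ with $\partial=d/dx$ has norm at most $C$. So $v=(\tau+A)^{-1}e_0$ satisfies $\partial v=-(\tau+A)^{-1}[\partial,A]v$, and $\|v\|_{H^1}\le C\lambda^{-1}(\tau+\lambda)^{-1}$. Integration in $\tau$ proves the claim.

Since $\delta\lambda^{-2}\le Cs$, for any $n_0$ and $\theta=n_0\alpha$ we obtain
$$
\sum_{n=n_0}^{n_0+q-1}h(n\alpha,\alpha)\ge\sum_{l=0}^{q-1}\langle(\log A_{\theta,a/q})e_l,e_l\rangle-Cqs.
$$
The operator $I-U_{\theta,a/q}$ acts on each coset $x+q^{-1}\Z/\Z$ separately, by a matrix $M^\theta(x)$. The functions $q^{-1/2}e_l$, $0\le l<q$, form an orthonormal basis on each coset. Hence the sum on the right equals $2\int_\T\log|\det(s+M^\theta(x))|\,dx$. The entries of $I-M^\theta(x)$ are dominated in modulus by those of $I-M(x)$. So the expansion \eqref{E:series} and Lemma \ref{L:forest}(a) give
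$$
|\det(s+M^\theta(x))|\ge\det(s+M(x))\ge sZ_q(x).
$$
By Lemma \ref{L:entropy} and $t=o(q)$, the sum of $h(n\alpha,\alpha)$ over any $q$ consecutive integers is thus at least $2(F-o(1))q$.

Let $N'=q\lceil N/q\rceil$ and $A=A_{0,\alpha}$. Take an orthonormal eigenbasis $(u_j)$ of the compression of $A$ to $E_{N'}$. By Jensen's inequality,
$$
2\log\vol(s+L|E_{N'})=\sum_j\log\langle Au_j,u_j\rangle\ge\sum_j\langle(\log A)u_j,u_j\rangle=\sum_{n=1}^{N'}h(n\alpha,\alpha),
$$
and this is at least $2(F-o(1))N'$. Finally, Lemma \ref{L:upper} with $y=0$ gives $\log\vol(s+L|E_{(N,N']})\le F(N'-N)+o(q)$. Submultiplicativity completes the proof.
\end{proof}

To remove $s$ we count small singular values. Let $\sigma_1\le\dots\le\sigma_N$ be the singular values of $L:E_N\to L^2(\T)$, and let $\cN_N(H)=\#\{j:\sigma_j\le e^{-H}\}$.

We need a quantitative maximum principle. Suppose that $u(x_0)=\|u\|_\infty=1$. Then $w=1-\re u$ is nonnegative and $\kappa w(x+\alpha_i)\le w(x)+\|Lu\|_\infty$. By induction, if a path of at most $n$ steps leads from $x_0$ to $x$, then
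\begin{equation}\label{E:max}
1-\re u(x)\le(2/\kappa)^n\|Lu\|_\infty.
\end{equation}
We also use Bernstein's inequality $\|u'\|_\infty\le2\pi N\|u\|_\infty$ for trigonometric polynomials of degree at most $N$.

\begin{lemma}\label{L:count}
There is a constant $C_2$ such that, for large admissible $q$ and all $N\ge\vartheta q$,
$$
\cN_N(H)\le CN\Big(\frac1{H^2}+\frac\Delta{qH}\Big)\qquad\text{for }C_2\le H\le C_2\Delta.
$$
\end{lemma}

\begin{proof}
Let $1\le D\le\Delta$ be an integer and take $Y$ from Lemma \ref{L:net}. The $C_1/q$-neighbourhood of $q^{-1}Y$ has a $1/(4\pi N)$-dense subset $Y'$ with at most $CN|Y|/q$ points. Choose an integer $r$ with
$$
\max(|Y'|,N/D^2)\le r\le CN\Big(\frac1{D^2}+\frac\Delta{qD}\Big).
$$
If $u\in E_N$ vanishes on $Y'$, then $|u|\le\frac12\|u\|_\infty$ on this neighbourhood, by Bernstein's inequality. So (P2) and \eqref{E:max} give
\begin{equation}\label{E:supbound}
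\|Lu\|_\infty\ge\tfrac12(\kappa/2)^{4kD}\|u\|_\infty.
\end{equation}

Suppose that $\|Lu\|_2\le\sigma\|u\|_2$ on a subspace $W\subseteq E_N$ of dimension $3r$. It suffices to show that $\sigma>e^{-C_2D}$, since we may then take $D=\lfloor H/C_2\rfloor$.

Let $L_0u$ be the part of $Lu$ with frequencies in $[-2N,2N]$. Consider the functionals $u\mapsto L_0u(l/(30N))$ on $W$, for $0\le l<30N$. By the discrete Parseval identity their squared norms add up to at most $90Nr\sigma^2$. So at most $r$ of them have squared norm greater than $90N\sigma^2$. The functions in $W$ which are annihilated by these exceptional functionals and vanish on $Y'$ form a space of dimension at least $r$. For an orthonormal basis $(u_j)$ of that space, $\sum_j|u_j|^2$ has integral at least $r$. Hence the space contains a function $u$ with $\|u\|_2=1$ and $\|u\|_\infty\ge\sqrt r\ge\sqrt N/D$.

For this $u$, Bernstein's inequality gives $\|L_0u\|_\infty\le2\max_l|L_0u(l/(30N))|\le20\sqrt N\sigma$. By \eqref{E:tail} and \eqref{E:supbound},
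$$
20\sqrt N\sigma+Ce^{-\gamma N}\ge\tfrac12(\kappa/2)^{4kD}\sqrt N/D.
$$
Since $D\le\Delta=o(N)$, the required bound on $\sigma$ follows.
\end{proof}

Fix $y\in(0,\gamma/2]$ with $C_0y^2\le y/4$, and put $c_0=y/16$. Let $\cA_b$ be the Banach space of functions with finite norm $\|f\|_{(b)}=\sum_ne^{b|n|}|\hat f(n)|$.

\begin{lemma}\label{L:solve}
Fix $K>0$, and let $q$ be admissible and sufficiently large. Suppose that $N=2m-1\ge\vartheta q$ and
\begin{equation}\label{E:good}
\int_{K\Delta}^\infty\cN_N(H)\,dH\le c_0N/2.
\end{equation}
Then there is $u_m\in E_N$ with $\|u_m\|_2\le1/\sigma_1$ and $\|e_m-Lu_m\|_{(c_0/4)}\le e^{-c_0N}$. In particular, $|\hat\mu(\pm m)|\le e^{-c_0m}$ for every stationary measure $\mu$.
\end{lemma}

\begin{proof}
Condition \eqref{E:good} gives $\log(1/\sigma_1)\le K\Delta+c_0N/2\le c_0N$. Let $s$ be as in Lemma \ref{L:lower}, and let $H_0=\frac12\log(1/s)=t/(8k+10)$. The singular values of $s+L$ on $E_N$ are at most $s+\sigma_j$. Therefore
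$$
\log\frac{\vol(s+L|E_N)}{\vol(L|E_N)}\le\sum_j\log\Big(1+\frac s{\sigma_j}\Big)\le N\sqrt s+\int_{H_0}^\infty\cN_N(H)\,dH.
$$
As $\cN_N$ is nonincreasing, Lemma \ref{L:count} extends to $H\le K\Delta$ with a constant $C_K$. The part of the integral over $H_0\le H\le K\Delta$ is thus at most
$$
C_KN\Big(\frac1{H_0}+\frac\Delta q\log^+\frac{K\Delta}{H_0}\Big),
$$
which is $o(N)$ by Lemma \ref{L:scales}. With Lemma \ref{L:lower} and \eqref{E:good} we obtain
\begin{equation}\label{E:denominator}
\log\vol(L|E_N)\ge(F-c_0)N.
\end{equation}

Let $Lu_m$ be the orthogonal projection of $e_m$ onto $LE_N$, where $u_m\in E_N$. Then $\|u_m\|_2\le1/\sigma_1$. Let $\Pi$ be the orthogonal projection onto $e_m^\perp$. Computing the Gram determinant of $e_m,Le_1,\dots,Le_N$ in two ways gives
$$
\|e_m-Lu_m\|_2=\frac{\vol(\Pi L|E_N)}{\vol(L|E_N)}.
$$
By the Cauchy--Binet formula, the square of the numerator is the sum of the squared moduli of the minors of $L$ with columns $[1,N]$ and rows $S\subset\Z\setminus\{m\}$, $|S|=N$. Since $m$ is the centre of $[1,N]$, every such $S$ satisfies
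$$
\sum_{l\in S}|l-m|\ge m+\sum_{n=1}^N|n-m|.
$$
So each of these minors is, in modulus, at most $e^{-ym}$ times the corresponding minor of $L^{m,y}$. By Lemma \ref{L:upper} with $\varepsilon=c_0/4$, for large $N$,
$$
\vol(\Pi L|E_N)\le e^{-yN/2}\vol(L^{m,y}|E_N)\le e^{(F-y/4+c_0)N}=e^{(F-3c_0)N}.
$$
Together with \eqref{E:denominator} this gives $\|e_m-Lu_m\|_2\le e^{-2c_0N}$. By \eqref{E:tail} and $\gamma\ge32c_0$,
$$
\|e_m-Lu_m\|_{(c_0/4)}\le e^{c_0N/2}\big(\sqrt{4N+1}\,e^{-2c_0N}+Ce^{(c_0-\gamma)N}\big)\le e^{-c_0N}.
$$
The last assertion follows from $\mu(Lu_m)=0$.
\end{proof}

\section{The proof of Theorem \ref{T:1}}

\subsection{Proof of (1)}
If the rank is at least two and $\beta(\alpha)=0$, we show in the next subsection, without using (1), that every stationary measure is absolutely continuous. Lemma \ref{L:unique}(a) then applies. Two cases remain. In both, $\mu$ denotes an arbitrary stationary measure.

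\smallskip
\emph{The case $\beta(\alpha)>0$.} There is a subsequence of $(q_j)$ with $\delta\le e^{-cq}$. Given $\varepsilon>0$, choose $n$ such that the first $n$ multiples of an irrational $\alpha_i$ are $\varepsilon$-dense. Starting from a maximum of $Z_q$ and using \eqref{E:Z}, we get $\osc\log Z_q\le C(\varepsilon q+n)$. Hence every atom of every $\pi_x$ has mass at least $e^{-o(q)}$.

Let $\varphi\ge0$ be continuous, and let $u$ be a real solution of $M(x)u=\varphi-\pi_x(\varphi)$ on the coset of $x$. By stationarity,
$$
\frac12\sum_{v,i}\pi_x(v)\p_i(v)\big(u(v+a_i/q)-u(v)\big)^2=\pi_x\big(u\,(\varphi-\pi_x(\varphi))\big)\le2\|\varphi\|_\infty\osc u.
$$
Joining the extrema of $u$ by a simple path gives $\osc u\le e^{o(q)}\|\varphi\|_\infty$. Thus, for the periodic chain started at $x$, the expected average of $\varphi$ over $n=\lfloor\delta^{-1/3}\rfloor$ steps is $\pi_x(\varphi)+o(1)$.

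During $n$ steps, corresponding paths of the periodic chain and of \eqref{E:chain} stay within $n\delta$ of each other. The ratio of their probabilities is $e^{O(n^2\delta)}\to1$. So $n^{-1}\sum_{l<n}U^l\varphi(x)=\pi_x(\varphi)+o(1)$, uniformly in $x$. Integrating against $\mu$ verifies condition (b) of Lemma \ref{L:unique}.

\smallskip
\emph{The case of rank one.} The $\alpha_i$ generate a group $\mathcal G=\Z\omega\oplus(r^{-1}\Z/\Z)$, with $\omega$ irrational and $r\ge1$. Call $n$ the \emph{level} of $n\omega+f$, where $f\in r^{-1}\Z/\Z$. Let $n_i$ be the level of $\alpha_i$, and let $n_*=\max_i|n_i|$.

Suppose first that no two $n_i$ have opposite signs. Then the expected time spent on each level is at most $1/\kappa$, and only $n_*n+1$ consecutive levels are accessible in $n$ steps. Equidistribution of the multiples of $\omega$ gives $\mu(J)\le rn_*|J|/\kappa$ for every arc $J$. So Lemma \ref{L:unique}(a) applies.

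If both signs occur, then the $\alpha_i$ generate $\mathcal G$ as a semigroup. Hence for each $g\in\mathcal G$ there is $c_g>0$ with $\mu(\cdot+g)\ge c_g\mu$; in particular $\mu$ has full support. Let $P_0/Q$ be a convergent of $r\omega$, with $Q$ large, and put $q=rQ$. The map
$$
g=n\omega+f\longmapsto g'=nP_0/q+f
$$
is a homomorphism. It sends the set $\Lambda_0$ of elements with level in $[0,Q)$ bijectively onto $q^{-1}\Z/\Z$, and $\|g-g'\|\le1/q$ on $\Lambda_0$. We use the periodic chain with steps $\alpha_i'$.

Choose $x_0$ maximizing $\mu([x_0-1/q,x_0+1/q])$. For $g\in\mathcal G$ let $J_g$ be the closed arc of radius $2/q$ around $x_0+g$, and put
$$
h_1(g)=\mu(J_g)/\mu(J_0),\qquad h_2(g)=Z_q(x_0+g')/Z_q(x_0).
$$
Each of these functions solves an equation
$$
h(g)=\sum_ih(g-\alpha_i)w_i(g-\alpha_i)
$$
with transition probabilities $w_i$. For $h_1$, the weight $w_i(g)$ is the $\mu$-average of $\p_i$ over $J_g$. For $h_2$ it is $\p_i(x_0+g')$. On $\Lambda_0$ the two families of weights differ by factors $e^{O(1/q)}$.

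Both $h_1$ and $h_2$ lie between $c$ and $C$ on the levels in $[0,n_*)\cup[Q,Q+n_*)$. For $h_2$ this follows from \eqref{E:Z} and $(Q\omega)'=P_0/r$. For $h_1$ it follows from $\mu(\cdot+g)\ge c_g\mu$, from $\|Q\omega-P_0/r\|\le1/q$, and from the choice of $x_0$, by which shifting $J_0$ by at most $1/q$ changes its mass by at most a factor $2$.

Let $\Lambda$ be the set of elements with level in $[n_*,Q)$. On $\Lambda$ each solution has the form $h(g)=\sum_{v\in\Lambda}\iota(v)G(v,g)$. Here $G$ is the Green function of the chain killed on leaving $\Lambda$, and $\iota(v)$ is the inflow to $v$ from the boundary levels above. The two inflows are comparable. So are the two Green functions, by Lemma \ref{L:forest}(b) and $|\Lambda|\le q$. Therefore $c\le h_1/h_2\le C$ on $\Lambda_0$.

The arcs $J_g$, $g\in\Lambda_0$, cover $\T$ with multiplicity at most $7$. Normalizing, we get $\mu(J_g)\ge c\,\pi_{x_0}(\{x_0+g'\})$ on $\Lambda_0$. Thus $\mu(\varphi)\ge c\pi_{x_0}(\varphi)-o(1)$ for continuous $\varphi\ge0$, and Lemma \ref{L:unique}(b) applies.

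\smallskip
\emph{Stability.} If a sum of $r$ steps vanishes, then $U^r=\kappa^rI+(1-\kappa^r)U'$ for a Markov operator $U'$. The binomial formula gives $\|U^{rn}(I-U^r)\|\to0$ on $C(\T)$. The operator $U^r$ is again of the form considered in Theorem \ref{T:1}, so $\mu$ is its only stationary measure. By the Hahn--Banach theorem, the range of $I-U^r$ is dense in $\{\varphi\in C(\T):\mu(\varphi)=0\}$. Hence $U^n\varphi\to\mu(\varphi)$ uniformly for every continuous $\varphi$.

\subsection{Proof of (2)}
Let $\mu$ be any stationary measure, let $q$ be admissible and large, and put $m_0=\lfloor\vartheta q\rfloor$. We prove by induction that \eqref{E:good} holds for $N=2m-1$ and all $m\ge m_0$. The constant $K$ only has to exceed certain constants appearing below, which depend neither on $q$ nor on $K$. We fix $K$ first and then $q$.

\smallskip
\emph{The range $m_0\le m\le4m_0$.} Here $N\ge\vartheta q$ and $2\pi NC_1/q\le1/2$. Let $u\in E_N$ satisfy $u(x_0)=\|u\|_\infty=1$, and suppose that $\|Lu\|_\infty\le\frac14(\kappa/2)^{C_1\Delta}$. By (P1) and \eqref{E:max}, $\re u\ge3/4$ on a $C_1/q$-dense set. Bernstein's inequality then gives $\re u\ge1/4$ everywhere. This is impossible, because $u$ has mean zero.

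Thus $\|Lu\|_\infty\ge e^{-C\Delta}\|u\|_2$ on $E_N$. By \eqref{E:tail} we also have $\|Lu\|_\infty\le\sqrt{4N+1}\|Lu\|_2+Ce^{-\gamma N}\|u\|_2$. It follows that $\sigma_1\ge e^{-C\Delta}$, so the integral in \eqref{E:good} vanishes if $K\ge C$.

\smallskip
\emph{An approximate density.} Let $m>4m_0$, and assume the claim for all smaller indices starting from $m_0$. By Lemma \ref{L:solve}, $|\hat\mu(l)|\le e^{-c_0|l|}$ for $m_0\le|l|<m$. Put $\rho_n=\sum_{|l|\le n}\hat\mu(l)e_l$, and let $L^*=I-U^*$ be the adjoint of $L$ in $L^2(\T)$. We claim that
\begin{equation}\label{E:approx}
\|L^*\rho_n\|_\infty\le e^{-c_0n/2}\qquad\text{for }2m_0\le n\le m/2.
\end{equation}
The matrix of $L^*$ annihilates $\hat\mu$, and its entries decay at rate $\gamma$ away from the diagonal. For $|l|\le3n/2$, the $l$-th coefficient of $L^*\rho_n$ is therefore bounded by
$$
C\sum_{|h|>n}e^{-\gamma|l-h|}|\hat\mu(h)|\le C\big(e^{-c_0n}+e^{-\gamma n/2}\big).
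$$
For $|l|>3n/2$ it is bounded directly by $Ce^{-\gamma(|l|-n)}$. Summing over $l$ gives \eqref{E:approx}.

Next we show that $\rho_{2m_0}\ge e^{-C\Delta}$. Choose the sign for which $\max(\pm\rho_{2m_0})=\|\rho_{2m_0}\|_\infty\ge1$, and let $g$ be the positive part of $\pm\rho_{2m_0}$. Put $\varepsilon=e^{-c_0m_0}$. By \eqref{E:approx} and positivity of $U^*$, the function $U^*g-g+\varepsilon$ is nonnegative. It has integral $\varepsilon$ and Lipschitz constant at most $Cq^2$, so it is at most $Cq\sqrt\varepsilon$. Hence
$$
g(x+\alpha_i)\ge\kappa g(x)-Cq\sqrt\varepsilon\qquad\text{for all }x\text{ and }i.
$$
By Bernstein's inequality, $g\ge1/2$ on an arc of radius $C_1/q$. By (P1), every point is reached from this arc in at most $C_1\Delta$ steps. Since $\Delta=o(q)$, we get $g\ge\frac14\kappa^{C_1\Delta}$ everywhere. The sign must then be $+$, because $\rho_{2m_0}$ has mean one.

The function $\rho=\rho_{\lfloor m/2\rfloor}$ differs from $\rho_{2m_0}$ by at most $Ce^{-2c_0m_0}$. Thus, with constants independent of $m$,
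\begin{equation}\label{E:rho}
e^{-C\Delta}\le\rho\le Cq,\qquad\|L^*\rho\|_\infty\le e^{-c_0m/5}.
\end{equation}

\smallskip
\emph{The induction step.} We have the pointwise identity
\begin{equation}\label{E:energy}
\sum_i\p_i\,|u(\cdot+\alpha_i)-u|^2=2\re(\bar u\,Lu)-L(|u|^2).
\end{equation}
Integrating it against $\rho$ and using \eqref{E:rho} gives, for $u\in E_N$,
$$
e^{-C\Delta}\sum_{n=1}^N\|n\alpha\|^2|\hat u(n)|^2\le Cq\|u\|_2\|Lu\|_2+e^{-c_0m/5}\|u\|_2^2.
$$
Since $\beta(\alpha)=0$, we have $\min_{1\le n\le N}\|n\alpha\|\ge e^{-o(m)}$. Also $\Delta=o(m)$. Both estimates are uniform in $m\ge m_0$ as $q\to\infty$. So the last term is at most half of the left-hand side, and for a constant $C_3$,
$$
\|u\|_2\|Lu\|_2\ge e^{-C_3\Delta}\sum_{n=1}^N\|n\alpha\|^2|\hat u(n)|^2.
$$
Take $K\ge2C_3$ and $H\ge K\Delta$. Then $\|Lu\|_2>e^{-H}\|u\|_2$ for every nonzero $u\in E_N$ all of whose frequencies satisfy $\|n\alpha\|>e^{-H/4}$. By the min-max principle,
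$$
\cN_N(H)\le\#\{1\le n\le N:\|n\alpha\|\le e^{-H/4}\}.
$$
Lemma \ref{L:divisors} and $\beta(\alpha)=0$ now give \eqref{E:good}, provided $q$ is large, uniformly in $N\ge\vartheta q$. This completes the induction.

By Lemma \ref{L:solve}, the Fourier coefficients of every stationary measure decay exponentially. So $\mu$ has an analytic density $\rho$, and $\mu$ is unique by Lemma \ref{L:unique}(a). The inequality $\rho(x+\alpha_i)\ge\kappa\rho(x)$ and minimality of an irrational rotation show that $\rho>0$ everywhere.

\smallskip
\emph{The cohomological equation.} An analytic $\varphi$ belongs to $\cA_b$ for some $0<b\le c_0/4$. Integrating \eqref{E:energy} against the true density gives $\sigma_1\ge c\min_{1\le n\le N}\|n\alpha\|^2\ge e^{-o(N)}$. So the functions of Lemma \ref{L:solve} satisfy $\|u_m\|_{(b/4)}\le Ce^{bm}$. Put $u_{-m}=\bar u_m$.

Fix a large $m_1$. Set $Se_m=u_m$ and $Re_m=e_m-Lu_m$ for $|m|>m_1$, and let $S$ and $R$ vanish on the other characters. Then $S:\cA_b\to\cA_{b/4}$ is bounded, and $\|R\|\le1/2$ on $\cA_b$. On the functions with no frequencies in $[-m_1,m_1]$ we have $LS=I-R$. Thus $\mathcal B=\cA_b\cap L\cA_{b/4}$ contains a closed subspace of $\cA_b$ of finite codimension, and so is closed.

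Let $\lambda$ be a continuous functional on $\cA_b$ vanishing on $\mathcal B$. For large $|m|$ we have $\lambda(e_m)=\lambda(Re_m)$, which is exponentially small. So $\lambda$ is given by a complex measure. This measure is fixed by $P$, since $Le_n\in\mathcal B$ for all $n$. By uniqueness and the Jordan decomposition it is a multiple of $\mu$. The Hahn--Banach theorem gives $\varphi-\mu(\varphi)\in\mathcal B$.

\subsection{Proof of (3)}
By (1) and the Hahn--Banach theorem, for continuous $\varphi$ the function $\varphi-\mu(\varphi)$ is a uniform limit of functions $Lu$ with $u$ continuous. Up to a bounded term, $\sum_{l<n}Lu(X_l)$ is a martingale with bounded increments. Hence, for every $x$,
\begin{equation}\label{E:ergodic}
\frac1n\sum_{l<n}\varphi(X_l)\to\mu(\varphi)\qquad\Prob_x\text{-almost surely.}
\end{equation}
Let $f=\sum_i\p_i\ell_i$ be the local drift. The process $\xi_n-\sum_{l<n}f(X_l)$ is also a martingale with bounded increments, so $\xi_n/n\to\mu(f)=v$.

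Under the assumptions of (2) there is an analytic $\chi:\T\to\R^d$ with $L\chi=f-v$. Then $\xi_n-nv+\chi(X_n)$ is a martingale. Its increment for the step $\ell_i$ taken at phase $x$ is $g_i(x)=\ell_i-v+\chi(x+\alpha_i)-\chi(x)$. By \eqref{E:ergodic}, its averaged conditional covariances converge almost surely to
$$
\Sigma=\sum_i\int\p_i\,g_ig_i^{\mathsf T}\,d\mu.
$$
The invariance principle for martingales with bounded increments \cite{HH} gives the asserted convergence. If $z\cdot\Sigma z=0$, then $z\cdot g_i\equiv0$ for all $i$. Integration against Lebesgue measure gives $z\cdot\ell_i=z\cdot v$ for all $i$. So either $z=0$ or the steps lie in an affine hyperplane.

\subsection{Proof of (4)}
Choose integers $n_1<n_2<\cdots$ with $\|n_j\alpha\|\le e^{-cn_j}$. Put $V_J(x)=\sum_{j\le J}\cos2\pi n_jx$, and let $\nu_J$ be the probability measure proportional to $e^{V_J}dx$. If $n_J\to\infty$ with the earlier integers fixed, then $\nu_J\to\nu_{J-1}$ weakly and
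$$
\hat\nu_J(n_J)\to\tau=\frac{\int_\T\cos(2\pi x)e^{\cos2\pi x}dx}{\int_\T e^{\cos2\pi x}dx}>0.
$$
So we can arrange inductively that $|\hat\nu_J(n_j)|>\tau/2$ for all $j\le J$. By the Riemann--Lebesgue lemma, a limit point $\nu$ of $(\nu_J)$ is not absolutely continuous.

The differences $V_J(\cdot+\alpha_i)-V_J$ converge uniformly in a complex strip to analytic functions $f_i$. Put $W=\sum_ie^{f_i/2}$ and $\p_i=e^{f_i/2}/W$. Define $W_J$ and $\p_{i,J}$ in the same way from $V_J$. Because the steps come in opposite pairs, $W_J\nu_J$ is reversible for the probabilities $\p_{i,J}$. Passing to the limit, $W\nu$ is fixed by $P$, so $\mu$ is not absolutely continuous. The absolutely continuous and singular parts of $\mu$ are both fixed by $P$. By (1), $\mu$ is singular. \qed

\end{document}
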